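\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\Xh}{\widehat{X}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\avg}{avg}

\title[A Carleson criterion for slit carpets]{A Carleson Criterion for Quasisymmetric Embeddings of Slit Sierpi\'nski Carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the carpet obtained by cutting a quasidisk along a dense family of vertical slits. We show that the squared lengths of the slits satisfy a Carleson condition if and only if $X$ embeds quasisymmetrically in the plane and its projection to the quasidisk is regular in the sense of David and Semmes. For carpets with regular projection, which include all dyadic slit carpets, we prove a conjecture of Hakobyan and Li: planarity is equivalent to Ahlfors $2$-regularity of the pillowcase sphere, to the Transboundary Loewner Property and, for relatively separated slits, to the Loewner property. We also show that the conjecture is false without regularity, even for relatively separated slits.
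\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quasisymmetric planarity of slit carpets}
A metric space is \emph{QS planar} if it embeds quasisymmetrically in $\C$. Bonk \cite{Bo} proved that a planar carpet whose peripheral circles are uniformly relatively separated uniform quasicircles is quasisymmetric to a round carpet. This reduces the Kapovich--Kleiner conjecture to a question of QS planarity. Slit carpets, introduced by Merenkov \cite{Me}, are a basic test class for that question.

Let $\Omega\subset\C$ be a bounded quasidisk, and let $v_1,v_2,\ldots\subset\Omega$ be disjoint compact vertical segments with dense union and lengths $l_i\to0$. The \emph{slit carpet} $X$ is the limit of the domains $\Omega\setminus(v_1\cup\dots\cup v_n)$, completed in their inner metrics. It has a natural projection $\pi:X\to\overline\Omega$. Gluing a square pillowcase to each slit and doubling along the outer boundary gives the \emph{pillowcase sphere} $\Xh$. Precise definitions are in Section \ref{s:slit}.

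Hakobyan and Li \cite{HL} studied the case where each dyadic square of generation $n$ has a central slit of relative length $r_n$. Their main theorem says that $X$ is then QS planar if and only if $\sum r_n^2<\infty$. They conjectured \cite[Conjecture 1.11]{HL} that for every slit carpet the following are equivalent:
\begin{enumerate}
\item $X$ is QS planar;
\item $\Xh$ is quasisymmetric to $\mathbb S^2$;
\item $\Xh$ is Ahlfors $2$-regular;
\item $X$ has the Transboundary Loewner Property (TLP).
\end{enumerate}
If the peripheral circles are uniformly relatively separated, the conjecture adds:
\begin{enumerate}\setcounter{enumi}{4}
\item $X$ is quasisymmetric to a round carpet;
\item $X$ is Ahlfors $2$-regular and $2$-Loewner.
\end{enumerate}
We prove the conjecture under one additional hypothesis, and we show that it fails without that hypothesis.

\subsection{The Carleson condition}
The slits satisfy the \emph{Carleson condition} if there is $M$ such that
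\begin{equation}\label{C}\tag{C}
\sum_{i:\ v_i\cap B(z,r)\neq\emptyset}\min(l_i,r)^2\le Mr^2\qquad\text{for all }z\in\C,\ r>0.
\end{equation}
We call $X$ \emph{regular} if $\pi$ is a regular map in the sense of \cite{DS}. This means that there is $N$ such that every set $\pi^{-1}(B(z,r))$ can be covered by $N$ sets of diameter at most $r$. Regularity holds, for instance, if the projection of every ball of radius $r\le \diam X$ has area at least $cr^2$. The following is our main result.

\begin{theorem}\label{t:main}
The slits of a slit carpet $X$ satisfy \eqref{C} if and only if $X$ is regular and QS planar.
\end{theorem}

No assumption is made on the positions, the lengths or the separation of the slits. For regular carpets the whole conjecture holds.

\begin{theorem}\label{t:equiv}
Let $X$ be a regular slit carpet. Then each of $(1)$--$(4)$ is equivalent to \eqref{C}. If the peripheral circles are uniformly relatively separated, then so are $(5)$ and $(6)$.
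\end{theorem}

\subsection{Dyadic carpets}
In the dyadic construction we may now let the relative length of a slit depend on its square.

\begin{corollary}\label{c:dyadic}
Give each dyadic square $Q\subset[0,1]^2$ a central vertical slit of relative length $r_Q\in(0,1)$. The resulting carpet is QS planar if and only if
\[
\sup_Q\frac1{|Q|}\sum_{Q'\subset Q}r_{Q'}^2\,|Q'|<\infty .
\]
If $\sup_Qr_Q<1$, this holds if and only if the carpet is $2$-Loewner.
\end{corollary}

When $r_Q=r_n$ depends only on the generation, the first assertion is the theorem of \cite{HL}. The second shows that $\sum r_n^2<\infty$ implies the Loewner property, which was left open there.

\subsection{Irregular carpets}
\begin{theorem}\label{t:example}
There is a slit carpet in a rectangle, with uniformly relatively separated peripheral circles, that satisfies $(1)$, $(2)$ and $(5)$ and has Hausdorff dimension at least $3$. In particular it satisfies neither $(3)$ nor $(6)$.
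\end{theorem}

Thus both parts of the conjecture are false as stated. We do not characterize QS planarity for irregular carpets, and we do not decide whether $(1)$, $(2)$ and $(4)$ are equivalent for them.

\subsection{Related work}
For Ahlfors $2$-regular metric surfaces, Merenkov and Wildrick \cite{MW} gave a summability condition that, with natural geometric hypotheses, suffices for quasisymmetric uniformization by circle domains. Hakobyan and Rehmert \cite{HR} characterized the countably connected Ahlfors $2$-regular surfaces that are quasisymmetric to relatively separated circle domains. They use a property called $2$-TLP, which is stronger than TLP. Theorem \ref{t:equiv} is specific to slits, but it treats carpets, gives an explicit criterion, uses the original TLP, and needs no separation for $(1)$--$(4)$. Poincar\'e inequalities for planar carpets of positive area were proved in \cite{MTW,EG}.

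Several of our tools have antecedents. Filling the holes and applying the Bonk--Kleiner theorem is the method of \cite{MW,Hai,HL}. Merenkov \cite{Me} used vertical curves to control quasisymmetric images of a slit carpet. The test functions in Section \ref{s:PI} are a version of Hakobyan's collars \cite{Ha}. Our example imitates a Grushin plane, whose quasisymmetric planarity is due to Meyerson \cite{Mey}. At intermediate scales it resembles the thin carpets of Cheeger and Eriksson-Bique \cite{CE}.

\subsection{Outline of the paper}
Sections \ref{s:back} and \ref{s:slit} contain background and the basic geometry. In Sections \ref{s:QS} and \ref{s:TLP} we derive \eqref{C} from $(1)$ and from $(4)$. Section \ref{s:emb} constructs embeddings, and Section \ref{s:Loew} treats the Loewner property. Theorems \ref{t:main} and \ref{t:equiv} are deduced in Section \ref{s:proofs}, and Theorem \ref{t:example} is proved in Section \ref{s:ex}.

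\section{Background}\label{s:back}

\subsection{Notation}
We write $|E|$ for area, $\avg_E$ for the mean over $E$, and $\Delta(E,F)=\dist(E,F)/\min(\diam E,\diam F)$. The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on the \emph{data}: the quasidisk constant of $\Omega$ and the constants and functions in the hypotheses at hand.

We refer to \cite{He} for quasisymmetric maps, modulus, Ahlfors regularity, Loewner spaces and linear local connectivity (LLC). If $f$ is quasisymmetric, $F\subset E$ and $\diam E\lesssim\diam F$, then $\diam f(E)\lesssim\diam f(F)$. We use this without comment.

A quasidisk is a uniform domain \cite{GH}. Thus there is $A\ge1$ such that any $a,b\in\Omega$ are joined by a unit speed curve $\gamma:[0,L]\to\Omega$ with
\begin{equation}\label{unif}
L\le A|a-b|,\qquad \dist(\gamma(t),\partial\Omega)\ge\min(t,L-t)/A.
\end{equation}
Also, if $z$ is in the closure of a complementary component of a quasicircle $\Gamma$ and $t\le\diam\Gamma$, then this component contains a disk of radius $ct$ inside $B(z,t)$.

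\subsection{Transboundary modulus}
Let $W_n=\Omega\setminus(v_1\cup\dots\cup v_n)$, with inner metric $d_n$. For continua $E,F\subset W_n$, the transboundary modulus $\Mod_n(E,F)$ of Schramm \cite{Sc} is the infimum of $\int_{W_n}\rho^2+\sum_{i\le n}\rho_i^2$ over all densities $\rho$ and weights $\rho_i\ge0$ such that
\[
\int_{\gamma\cap W_n}\rho\,ds+\sum_{v_i\cap\gamma\ne\emptyset}\rho_i\ge1
\]
for all curves $\gamma$ from $E$ to $F$ in $\Omega$. It is a conformal invariant. Following \cite{HL}, $X$ is \emph{TLP} if there is a decreasing function $\Psi>0$ such that $\Mod_n(E,F)\ge\Psi(\Delta(E,F))$ for all $n$ and all disjoint nondegenerate continua $E,F\subset W_n$. Here $\Delta$ is computed in $d_n$.

\subsection{Results used}
Besides Bonk's theorem, we need the following.

\begin{theorem}[{\cite[Theorem 1.1]{BK1}}]\label{t:BK}
An Ahlfors $2$-regular LLC metric $2$-sphere is quasisymmetric to $\mathbb S^2$, quantitatively.
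\end{theorem}

\begin{theorem}[{\cite[Theorem 4.3]{HL}}]\label{t:HL}
Suppose that the completions of $(W_n,d_n)$ embed in $\C$ by uniformly quasisymmetric maps, and that their boundary components are uniform quasicircles. Then $X$ is TLP.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.1]{BK2}}]\label{t:ball}
A complete metric measure space is $2$-Loewner provided that for every $C_0$ there are $m,L>0$ with the following property. For any two balls of radius $R$ at distance at most $C_0R$, the curves of length at most $LR$ joining them have $2$-modulus greater than $m$.
\end{theorem}

We also use the Carleson embedding theorem. Suppose that a family of disks $B$ satisfies $\sum_{B\subset B'}|B|\le M|B'|$ for every disk $B'$. Then
\begin{equation}\label{CE}
\sum_B|B|\,(\avg_Bg)^2\lesssim M\|g\|_2^2,\qquad
\Big\|\sum_Ba_B\chi_B\Big\|_2^2\lesssim M\sum_Ba_B^2|B| .
\end{equation}
The second inequality is the dual of the first.

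\section{Slit carpets and pillowcase spheres}\label{s:slit}

\subsection{Slit spaces}
Write $v_i=\{x_i\}\times I_i$, and let $c_i$ be its center. Let $X_n$ be the completion of $(W_n,d_n)$. Let $X$ be the inverse limit of the $X_n$ under the natural $1$-Lipschitz maps, and put $d=\lim d_n$. If $d$ is finite and $(X,d)$ is compact, we call $X$ a \emph{slit space}. The family of slits may be finite, so each $X_n$ is a slit space. A \emph{slit carpet} is a slit space whose slits are dense.

In a slit space $d$ induces the inverse limit topology and $d_n\to d$ uniformly, so $X$ is geodesic. The projection $\pi$ is $1$-Lipschitz and is injective off the slits. We write $x(p),y(p)$ for the coordinates of $\pi(p)$, and we put $\mu(E)=|\pi(E)|$. The \emph{slit circle} $s_i=\pi^{-1}(v_i)$ is isometric to a circle of length $2l_i$, because a path between the two sides of $v_i$ must reach the height of a tip. The \emph{outer circle} is $s_0=\pi^{-1}(\partial\Omega)$.

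Vertical segments lift to geodesics. Hence every point lies on a vertical geodesic with both ends on $s_0$, and $X\setminus s_i$ is connected for $i\ge1$. A rectifiable curve in $\Omega$ gives a curve in $X_n$ by \emph{going around} the slits it meets: the part between the first and last contact with $v_i$ is replaced by an arc of $s_i$. This adds at most $l_i$ to the length.

\begin{lemma}\label{l:reg}
Let $X$ be a regular slit space and $r>0$.
\begin{itemize}
\item[(a)] At most $C$ slits of length at least $r$ meet a given disk of radius $r$.
\item[(b)] Let $E\subset\overline\Omega$ be a continuum of diameter at most $r$ that meets no slit longer than $r$. Then $\diam\pi^{-1}(E)\lesssim r$.
\item[(c)] Let $\gamma\subset\overline\Omega$ be a curve of diameter at most $r$ starting at $\pi(p)$. Then either $\pi^{-1}(\gamma)\subset B(p,Cr)$, or $\dist(p,s_j)\le Cr$ for some slit with $l_j>r$.
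\item[(d)] $\Hh^2\asymp\mu$, $\diam X\lesssim\diam\Omega$, and $s_0$ has bounded turning.
\end{itemize}
Each $X_n$ is regular with the same constant as $X$.
\end{lemma}

\begin{proof}
The last statement holds because $X\to X_n$ is $1$-Lipschitz and onto.

(a) Each such slit spans, near the disk, one of boundedly many height intervals $[kr/2,(k+1)r/2]$. Among slits spanning the same interval, take the points on their right sides at its middle height. These points are $r/2$-separated in $X$, so regularity bounds their number.

(b) Let $E^*$ be the union of $E$ and those slits $v_i$, $i\le n$, that meet it. The preimage of $E^*$ in $X_n$ is connected, since collapsing each $s_i$ in $X_n$ and each $v_i$ in $\overline\Omega$ gives the same quotient. It is covered by $N$ sets of diameter $\lesssim r$, so its diameter is $\lesssim r$. Let $n\to\infty$.

(c) Apply (b) to the initial subcurves of $\gamma$ that end before its first contact with a slit longer than $r$.

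(d) The comparison of measures follows by lifting covers. The other two claims follow from (b), applied to $\overline\Omega$ and to arcs of $\partial\Omega$.
\end{proof}

\subsection{Pillowcase spheres}
The pillowcase $\mathscr P_i$ consists of two squares of side $l_i$ glued along three sides. It is a disk whose boundary is an isometrically embedded circle of length $2l_i$. Glue $\mathscr P_i$ to $s_i$ for each $i\ge1$, and double the result along $s_0$. With the length metric this is $\Xh$. It is compact and geodesic, and $X$, its double and the pillowcases embed in it isometrically. Folding the double and collapsing each pillowcase onto its slit extends $\pi$, $x$ and $y$ to $1$-Lipschitz maps on $\Xh$.

The space $\Xh$ is the inverse limit of the spheres $\Xh_n$ under maps whose fibers are points or arcs. Such maps are uniform limits of homeomorphisms \cite{Yo}, so $\Xh$ is a $2$-sphere by \cite{Br}. If the slits are dense, Whyburn's theorem \cite{Wh} shows that $X$ is homeomorphic to the Sierpi\'nski carpet, with peripheral circles $s_0,s_1,\ldots$.

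\begin{lemma}\label{l:llc}
Suppose that $s_0$ has bounded turning. Then $\Xh$ is LLC, and $\Hh^2(B(p,r))\gtrsim r^2$ for $p\in\Xh$ and $r\le\diam\Xh$.
\end{lemma}

\begin{proof}
Balls are connected, so we need only join points outside a large multiple of a ball $B=B(z,r)$ while avoiding $B$.

By bounded turning there is $\lambda_1\ge1$ such that any two points of $s_0\setminus\lambda_1B$ are joined in $s_0\setminus B$. Next, let $p\notin3\lambda_1B$ lie in a copy of $X$. The two halves of a vertical geodesic through $p$ cannot both meet $\lambda_1B$. One of them therefore joins $p$ to $s_0$ outside $\lambda_1B$.

Finally, the pillowcases are similar to one another, so they are uniformly LLC. Hence there is $\lambda_2\ge3\lambda_1$ such that any two points of $\mathscr P_i\setminus\lambda_2B$ are joined in $\mathscr P_i\setminus B$. If $\mathscr P_i$ contains a point outside $7\lambda_2B$, then its boundary contains a point outside $\lambda_2B$, because $\diam\mathscr P_i\le3\diam s_i$. This proves LLC.

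Choose $q$ with $d(p,q)\ge r/2$. For $r/8<t<r/4$, some component of $\{d(p,\cdot)=t\}$ separates $p$ from $q$ in the sphere. By LLC it has diameter $\gtrsim r$. Eilenberg's coarea inequality now gives the area bound.
\end{proof}

\section{QS planarity implies the Carleson condition}\label{s:QS}

\subsection{A packing lemma}
Both of our main necessity proofs end with the following estimate.

\begin{lemma}\label{l:pack}
Let $Y\subset\C$ be compact, $0\le g\in L^2(\C)$, $L\ge1$ and $\eps>0$. For $i$ in a finite set, let $l_i,a_i>0$, $z_i\in Y$, and let $G_i\subset B(z_i,La_i)$ be measurable. Suppose that
\begin{itemize}
\item[(i)] $B(z_i,La_i)\setminus Y$ contains a disk of radius $a_i/L$;
\item[(ii)] $\int_{G_i}g\ge\eps\,l_ia_i$;
\item[(iii)] for each $t$, no point lies in more than $L$ of the sets $G_i$ with $t\le l_i<2t$.
\end{itemize}
Then $\sum l_i^2\le C(L)\,\eps^{-2}\|g\|_2^2$.
\end{lemma}

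\begin{proof}
Let $P(i)$ be a Whitney square of $\C\setminus Y$ containing the center of the disk in (i). Its side $\ell(P(i))$ is comparable to $a_i$, and $G_i\subset CP(i)$. Put $\tau_P=\eps^{-1}\ell(P)^{-1}\int_{CP}g$.

By (ii) and (iii), the indices with $P(i)=P$ and $t\le l_i<2t$ satisfy $\sum l_i\lesssim\tau_P$. So they exist only when $t\lesssim\tau_P$, and they satisfy $\sum l_i^2\lesssim t\tau_P$. Summing over dyadic $t$ gives
\[
\sum_{P(i)=P}l_i^2\lesssim\tau_P^2\lesssim\eps^{-2}\int_P(\mathcal Mg)^2,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Sum over $P$ and use the maximal theorem.
\end{proof}

\subsection{Columns}\label{s:col}
Let $X$ be regular, and fix a disk $B(z_0,r)$. By Lemma \ref{l:reg}(a), slits longer than $r$ contribute $\lesssim r^2$ to the sum in \eqref{C}. It remains to bound $\sum l_i^2$ over an arbitrary finite set of slits of length at most $r$ that meet the disk.

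For each of them choose a closed axis-parallel square $Q_i\subset\Omega\cap B(c_i,l_i)$ of side $h_i\asymp l_i$. All these squares lie in $B(z_0,3r)$. Lemma \ref{l:reg}(c), applied to a curve ending at $c_i$, gives:
\begin{equation}\label{near}
\text{each point over $Q_i$ is within $Cl_i$ of some $s_j$ with $l_j\ge l_i$.}
\end{equation}
Given $\lambda\in(0,1]$, at most $C\lambda^{-2}$ slits of length at least $\lambda h_i$ meet $Q_i$. Hence there is a closed rectangle $T_i\subset Q_i$, of height $h_i$ and width $c\lambda^2h_i$, that meets none of them. We call it a \emph{$\lambda$-column}.

\begin{proposition}\label{p:QS}
A regular QS planar slit space satisfies \eqref{C}.
\end{proposition}

\begin{proof}
Let $f:X\to\C$ be $\eta$-quasisymmetric, and put $Y=f(X)$. Take $1$-columns $T_i$ and let $\widetilde T_i=\pi^{-1}(T_i)$. By Lemma \ref{l:reg}(b), $\diam\widetilde T_i\asymp l_i$. Put $a_i=\diam f(\widetilde T_i)$ and choose $z_i\in f(\widetilde T_i)$. We verify the hypotheses of Lemma \ref{l:pack}.

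For $s_j$ as in \eqref{near}, the quasicircle $f(s_j)$ has diameter $\gtrsim a_i$ and passes within $Ca_i$ of $z_i$. Since $X\setminus s_j$ is connected, one complementary component of $f(s_j)$ misses $Y$. This gives (i).

Fix $t<\min l_i$ and a maximal $t$-separated set $\{p_k\}\subset\pi^{-1}(B(z_0,3r))$. By regularity it has $\lesssim(r/t)^2$ points. Put $b_k=\diam f(B(p_k,t))$. The disks $U_k=B(f(p_k),b_k/(4\eta(1)))$ are disjoint, so
\[
g=\sum_k\frac t{b_k}\chi_{U_k}\qquad\text{satisfies}\qquad\|g\|_2^2\lesssim\sum_kt^2\lesssim r^2 .
\]
Let $G_i$ be the union of those $U_k$ for which $B(p_k,t)$ meets $\widetilde T_i$. Then $G_i\subset B(z_i,Ca_i)$. For such $k$ we have $|\pi(p_k)-c_i|\le2l_i$, so (iii) follows from Lemma \ref{l:reg}(a).

Each vertical segment across $T_i$ lifts to a geodesic of length $h_i$, whose image has diameter $\gtrsim a_i$. The sum of $b_k$ over the balls $B(p_k,t)$ meeting this geodesic is therefore $\gtrsim a_i$. Integrate over the abscissa of the segment. Each ball is counted on a set of length at most $2t$, so
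\[
l_ia_i\lesssim\sum_{U_k\subset G_i}tb_k\asymp\int_{G_i}g .
\]
This is (ii), and Lemma \ref{l:pack} gives $\sum l_i^2\lesssim r^2$.
\end{proof}

\section{TLP implies the Carleson condition}\label{s:TLP}

\begin{proposition}\label{p:TLP}
A regular slit space that is TLP satisfies \eqref{C}.
\end{proposition}

We shall replace $f$ by a conformal map onto a circle domain. TLP gives no direct information near a large complementary disk, so we first accept a loss of a small power of the Carleson constant, and then absorb it.

Fix $n$. Throughout this section we work in $X_n$ and consider only $v_1,\ldots,v_n$. Let $\Lambda<\infty$ be the best constant in \eqref{C} for these slits. We must bound $\Lambda$ in terms of the data, so we assume that it is large.

By Koebe's theorem there is a conformal map $\phi$ from $W=W_n$ onto a domain $W'=\mathbb D\setminus\bigcup_jD_j$. Here $\mathbb D$ is the open unit disk and the $D_j\subset\mathbb D$ are disjoint closed disks of radii $r_j$. It extends to a homeomorphism of $X_n$ onto $Y=\overline{W'}$ with $\phi(s_j)=\partial D_j$. Let $\psi=\phi^{-1}$.

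\subsection{Clean disks}
Given $K\ge100$, call $B(w,t)$ \emph{clean} if it lies in $\mathbb D$ and every $D_j$ meeting it has $r_j\le t/K$. Note that
\begin{equation}\label{unclean}
\text{if $B(w,t)$ is not clean, then $B(w,2t)\setminus Y$ contains a disk of radius $t/K$.}
\end{equation}

\begin{lemma}\label{l:clean}
For every $C_1\ge1$ there is $K$, depending only on $C_1$ and the data, with the following property. Let $B(w,t)$ be clean and $S=\psi(Y\cap B(w,10t/K))$. Then $\phi$ maps the $(C_1\diam S)$-neighborhood of $S$ into $B(w,t/2)$.
\end{lemma}

\begin{proof}
Suppose that a point $p$ of this neighborhood has $\phi(p)\notin B(w,t/2)$. As $W'$ is a circle domain, the sets $W'\cap B(w,10t/K)$ and $W'\setminus\overline B(w,t/4)$ are connected. The preimage of the first is dense in $S$. The closure of the preimage of the second contains $p$ and $s_0$. These preimages therefore contain continua $E$ and $F$ with $\Delta(E,F)\lesssim C_1$.

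On the annulus $10t/K<|z-w|<t/4$ take the density $|z-w|^{-1}$. Give each $D_j$ the weight equal to the oscillation of $\log|z-w|$ on its part in the annulus. Every curve from $\phi(E)$ to $\phi(F)$ then has length at least $\log(K/40)$. The total mass is $\lesssim\log K$, because the disk is clean. Thus $\Mod_n(E,F)\lesssim1/\log K$, which contradicts TLP for large $K$.
\end{proof}

Fix $C_1$ large compared with the constant in \eqref{near} and with the ratios $l_i/h_i$. Fix the corresponding $K$. Constants may now depend on $K$.

Put $\lambda=\Lambda^{-1/5}$. Consider a $\lambda$-column $T=T_i=J\times I$, and write $h=h_i=|I|$. Let $E\subset W$ be a vertical segment across $T$. Put $a=\diam\phi(E)$ and choose $z\in\phi(E)$.

\begin{lemma}\label{l:porous}
The set $B(z,2Ka)\setminus Y$ contains a disk of radius $a/(4K)$.
\end{lemma}

\begin{proof}
By \eqref{unclean} we may assume that $B(z,Ka)$ is clean. Take $s_j$ as in \eqref{near} for a point of $E$. Lemma \ref{l:clean} gives a point $w\in\partial D_j\cap B(z,Ka/2)$. If $B(w,a/4)$ were clean, the corresponding set $S$ would contain $s_j$. Lemma \ref{l:clean} would then give $\phi(E)\subset B(w,a/8)$, which is impossible. Apply \eqref{unclean} to $B(w,a/4)$.
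\end{proof}

\subsection{Horizontal segments}
For $y\in I$, let $H_y\subset X_n$ be the preimage of the union of $J\times\{y\}$ and the slits meeting it. As in Lemma \ref{l:reg}(b), $H_y$ is connected and $\diam H_y\lesssim\lambda h$.

\begin{lemma}\label{l:horiz}
If $\Lambda$ is large enough, then $\phi(H_y)\subset B(z,10a)$ for some $y\in I$.
\end{lemma}

\begin{proof}
Suppose not. Since $H_y$ meets $E$, every $\phi(H_y)$ meets every circle $\Gamma_u=\{|w-z|=u\}$ with $2a<u<3a$. We shall show that the heights $y$ for which this happens cannot fill $I$.

\emph{Step 1: a decomposition.}
Let $\delta=2^{-m}$, where $m$ is an integer to be chosen. Consider a dyadic grid of squares $P$ with sides $\ell(P)=2^{-k}a/K$, $0\le k\le m$, and keep those that meet $B(z,3a)$. Let $B_P\subset B(z,5a)$ be the disk of radius $K\ell(P)$ concentric with $P$. Call $P$ \emph{good} if $B_P$ is clean. In that case let $S_P$ be the set given by Lemma \ref{l:clean} for $B_P$, and put $\sigma_P=\diam S_P$. Then $S_P$ contains $\psi(P\cap Y)$, and it contains $s_j$ whenever $D_j$ meets $P$.

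Let $Y_0$ be the set of points of $Y\cap B(z,3a)$ that lie in no good square. Let $Z$ be its $2\delta a$-neighborhood. By \eqref{unclean}, for $w\in Y_0$ and $C\delta a\le t\le a$, the disk $B(w,t)$ contains a disk of radius $ct$ that misses $Y$. A covering argument shows that the area of the $t$-neighborhood of $Y_0$ drops by a definite factor when $t$ is divided by a large constant. Therefore
\[
|Z|\lesssim\delta^\alpha a^2,
\]
where $\alpha\in(0,1)$ depends only on the data. Choose $m\asymp\log\Lambda$ so that $\delta^\alpha\le\Lambda^{-2}$.

Let $\mathcal G$ be the family of maximal good squares that meet $\phi(\bigcup_yH_y)$. Consider the indices $j$ for which $v_j$ meets $T$ and $D_j$ meets $B(z,3a)$. Let $\mathcal J_1$ consist of those with $r_j\ge\delta a$, and $\mathcal J_2$ of the remaining ones with $D_j\subset Z$.

\emph{Step 2: covering the heights.}
Fix $u$. For each $y\in I$, choose a point of $H_y$ whose image is on $\Gamma_u$. If the image is in a square $P\in\mathcal G$, then $y$ is the height of a point of $S_P$. Otherwise the image is in $Y_0$. In that case either $y\in I_j$ for some $j\in\mathcal J_1\cup\mathcal J_2$ with $D_j\cap\Gamma_u\ne\emptyset$, or the point is in $T\cap W$ and has height $y$. Hence
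\[
h\le\sum_{\substack{P\in\mathcal G\\P\cap\Gamma_u\ne\emptyset}}\sigma_P
+\sum_{\substack{j\in\mathcal J_1\cup\mathcal J_2\\D_j\cap\Gamma_u\ne\emptyset}}l_j
+\int_{\Gamma_u\cap Z\cap\phi(T\cap W)}|\psi'|\,ds .
\]
Average over $u$ and apply the Cauchy--Schwarz inequality. We have
\[
\sum_{\mathcal G}\ell(P)^2+\sum_{\mathcal J_1}\min(r_j,a)^2\lesssim a^2,\qquad
\sum_{\mathcal J_2}r_j^2\lesssim|Z|,\qquad
\sum_{\mathcal J_2}l_j^2+|T|\lesssim\Lambda h^2 .
\]
It follows that
\begin{equation}\label{heights}
h^2\lesssim\sum_{P\in\mathcal G}\sigma_P^2+\sum_{j\in\mathcal J_1}l_j^2+\Lambda^{-1}h^2 .
\end{equation}

\emph{Step 3: the two sums.}
Every $l_j$ in \eqref{heights} is at most $\lambda h$. Also $\sigma_P\lesssim\lambda h$. Indeed, $S_P$ meets some $H_y$, and if $\sigma_P>\diam H_y$, then Lemma \ref{l:clean} gives $\phi(H_y)\subset B_P$, contrary to our assumption.

Each sum has $\lesssim\delta^{-2}$ terms. So the terms with $\sigma_P\le\delta^2h$ or $l_j\le\delta^2h$ contribute $\lesssim\delta^2h^2$. There remain $\lesssim m$ dyadic ranges $[t,2t)$ with $t\lesssim\lambda h$. For such $t$, the projection of $\bigcup_yH_y$ is covered by $\lesssim\lambda h^2/t^2$ disks of radius $t$. By Lemma \ref{l:reg}(a), the $l_j$ in this range contribute $\lesssim\lambda h^2$.

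By regularity, $\bigcup_yH_y$ is covered by $\lesssim\lambda h^2/t^2$ sets of diameter less than $t$. If one of these sets meets $S_P$ and $\sigma_P\ge t$, then its image lies in $B_P$ by Lemma \ref{l:clean}. No point lies in more than $Cm$ of the disks $B_P$. So the $\sigma_P$ in this range contribute $\lesssim m\lambda h^2$.

Now \eqref{heights} gives $1\lesssim m^2\lambda+\delta^2+\Lambda^{-1}$. This is false for large $\Lambda$, since $m\asymp\log\Lambda$ and $\lambda=\Lambda^{-1/5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:TLP}]
Use the setting of Section \ref{s:col}. All but finitely many vertical segments across $T_i$ lie in $W$. Among them choose $E$ so that $a_i=\diam\phi(E)$ is at most twice the infimum, which is positive. Let $z_i\in\phi(E)$.

By Lemma \ref{l:horiz}, the image of each of these segments meets $B(z_i,10a_i)$. Having diameter at least $a_i/2$, it has length at least $a_i/4$ inside $B(z_i,11a_i)$. Put
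\[
G_i=\phi(T_i\cap W)\cap B(z_i,11a_i),\qquad g=|\psi'|\,\chi_{\phi(W\cap B(z_0,3r))} .
\]
Then $\|g\|_2^2\le9\pi r^2$, and
\[
\int_{G_i}g=\int_{\psi(G_i)}|\phi'|\gtrsim\lambda^2l_ia_i .
\]
Hypotheses (i) and (iii) of Lemma \ref{l:pack} follow from Lemmas \ref{l:porous} and \ref{l:reg}(a). Hence $\sum l_i^2\lesssim\lambda^{-4}r^2$. The disk $B(z_0,r)$ was arbitrary, so $\Lambda\lesssim\Lambda^{4/5}$. Thus $\Lambda$ is bounded independently of $n$.
\end{proof}

\section{Embeddings of slit carpets}\label{s:emb}

Let $V_i=B(c_i,3l_i)$.

\begin{proposition}\label{p:Creg}
If the slits satisfy \eqref{C}, then $X$ is a regular slit space, quantitatively.
\end{proposition}

\begin{proof}
Fix $n$, a disk $B=B(z,r)$, and distinct $a,b\in B\cap W_n$. Take $\gamma$ as in \eqref{unif}. For $|w|\le1$, put
\[
\gamma_w(t)=\gamma(t)+\frac{\min(t,L-t)}{2A}\,w .
\]
This is a $2$-Lipschitz curve from $a$ to $b$ in $\Omega$. If it meets a slit with $l_i\le L$, it spends time at least $l_i$ in $V_i$. The total length of such slits is therefore at most $\int_0^LH(\gamma_w(t))\,dt$, where $H=\sum_{l_i\le L}\chi_{V_i}$.

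By \eqref{C}, the mean of $H$ over a disk of radius $\rho\le L$ is $\lesssim\log(2L/\rho)$. Indeed, the slits with $l_i\le\rho$ contribute a bounded amount, and so does each dyadic range of lengths above $\rho$. Averaging over $w$, we find $\gamma_w$ for which the total length above is $\lesssim L\lesssim r$. By \eqref{C}, this curve meets boundedly many slits longer than $L$. So the slits of length at most $r$ that it meets have total length $\lesssim r$.

Follow $\gamma_w$, going around these slits, until it reaches $b$ or a slit longer than $r$. We conclude that $a$ is within $d_n$-distance $Cr$ either of $b$, or of a point over $B(z,Cr)$ on some $s_j$ with $l_j>r$. There are boundedly many such $j$. For each of them, the part of $s_j$ over $B(z,Cr)$ has length $\lesssim r$.

Keeping $b$ fixed, we see that $Cr$-separated subsets of the preimage of $B$ in $X_n$ have bounded cardinality. This bound passes to $X$. Covering a disk by smaller ones gives regularity. The connected spaces $X_n$ thus have uniformly bounded diameter, so $d$ is finite. Finally, $X$ is complete and totally bounded.
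\end{proof}

\begin{proposition}\label{p:emb}
Condition \eqref{C} implies $(1)$, $(2)$, $(3)$ and $(4)$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:Creg} and Lemma \ref{l:reg}(d), Lemma \ref{l:llc} applies. So $\Xh$ is LLC and satisfies the lower area bound.

Consider a ball $B(p,r)\subset\Xh$. Its part in the two copies of $X$ has measure $\lesssim r^2$, because $\Hh^2\asymp\mu$. If it meets $\mathscr P_i$, then $v_i$ meets $B(\pi(p),r)$, and the intersection has area $\lesssim\min(l_i,r)^2$. Thus \eqref{C} gives the upper area bound. This proves $(3)$, and Theorem \ref{t:BK} gives $(2)$.

The second copy of $X$ contains a point $o$ with $\dist(o,X)\gtrsim\diam\Xh$. Compose the map to $\mathbb S^2$ with stereographic projection from the image of $o$. This gives $(1)$, quantitatively.

The same argument applies to each $X_n$, with the same constants. The boundary circles of $X_n$ are doubling and have uniformly bounded turning, so they are uniform quasicircles. Theorem \ref{t:HL} gives $(4)$.
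\end{proof}

\section{Loewner carpets}\label{s:Loew}

\subsection{Separation}
Let $X$ be regular, with uniformly relatively separated peripheral circles. We claim that there is $\sigma\in(0,1)$ such that
\begin{equation}\label{sep}
\dist(v_i,v_j)\ge\sigma\min(l_i,l_j)\quad(i\ne j),\qquad\dist(v_i,\partial\Omega)\ge\sigma l_i .
\end{equation}
Indeed, suppose that a curve in $\overline\Omega$ of diameter $t\ll l_i$ joins $v_i$ to $\partial\Omega$ or to a slit at least as long. It meets boundedly many slits longer than $t$. So, given $L$, if $l_i/t$ is large enough there is $\tau\in[t,l_i/L]$ such that it meets no slit with length in $(\tau,L\tau)$. Apply Lemma \ref{l:reg}(b) between consecutive contacts with distinct boundary components of diameter at least $L\tau$. This gives two peripheral circles at relative distance $\lesssim1/L$, which is impossible for large $L$. Together with \eqref{unif}, this proves \eqref{sep}.

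\subsection{Loops around the slits}
The next lemma lets us avoid all the slits at once. It uses two facts: almost every vertical line misses the slits, and the tips have zero capacity.

\begin{lemma}\label{l:loops}
Assume \eqref{C} and \eqref{sep}. Let $0<\kappa\le\sigma$, $n\ge1$, and let $\rho\ge0$ be a Borel function in $L^2(\C)$. For each $i\le n$ there is a polygonal continuum $\Gamma_i\subset W_n$ that lies in the $\kappa l_i$-neighborhood of $v_i$ and separates $v_i$ from $\infty$, such that
\[
\sum_{i\le n}\Big(\int_{\Gamma_i}\rho\,ds\Big)^2\le C(\kappa)\,\|\rho\|_2^2 .
\]
\end{lemma}

\begin{proof}
Only indices up to $n$ are considered. Let $\gamma_i(t)$ be the boundary of the rectangle $v_i+[-t,t]^2$. Put $\tau_{ik}=2^{-k}\sigma\kappa l_i/10$. Choose $t\in[\tau_{im},\tau_{i0}]$ at random with law $dt/(tm\log2)$, where $m$ will be fixed below. By \eqref{sep}, any slit $v_j$ meeting $\gamma_i(t)$ has
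\[
l_j\le\sqrt2\,t/\sigma\le\kappa l_i/7 .
\]
We can therefore define, by induction on length,
\[
\omega_i=\mathbb E\Big[\int_{\gamma_i(t)}\rho\,ds+\sum_{v_j\cap\gamma_i(t)\ne\emptyset}\omega_j\Big].
\]

Choose $t$ so that the bracket is at most $\omega_i$. Take the union of $\gamma_i(t)$ and the continua $\Gamma_j$ of the slits it meets. This union is connected, since each such $\Gamma_j$ encloses a point of $\gamma_i(t)$ and is too small to enclose all of it. Let $\Gamma_i$ be the boundary of the unbounded component of its complement.

Then $\Gamma_i$ is a polygonal continuum enclosing $v_i$, and $\int_{\Gamma_i}\rho\le\omega_i$. It lies within $\sqrt2\,t+2\kappa l_i/7<\kappa l_i$ of $v_i$. It misses all slits, because each $\Gamma_j$ does, and because each point of $\gamma_i(t)$ on a slit is enclosed by some $\Gamma_j$.

It remains to bound $\sum\omega_i^2$. The expected integral is at most $C(m,\kappa)\,l_i\avg_{V_i}\rho$. Almost surely, only the horizontal sides of $\gamma_i(t)$ meet slits. The probability that $t\in[\tau_{ik},2\tau_{ik}]$ and that these sides meet $v_j$ is $\lesssim l_j/(m\tau_{ik})$. If it is positive, then $V_j$ lies in one of the disks $B_{ik}^\pm$ of radius $C\tau_{ik}$ about the two tips of $v_i$. With $G=\sum_j\omega_jl_j^{-1}\chi_{V_j}$, we obtain
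\[
\omega_i\le C(m,\kappa)\,l_i\avg_{V_i}\rho+\frac Cm\sum_{k=1}^m\sum_\pm\tau_{ik}\avg_{B_{ik}^\pm}G .
\]
By \eqref{C}, the families $\{V_j\}$ and $\{B_{ik}^\pm\}$ satisfy the hypothesis of \eqref{CE}, with a constant independent of $m$. Square the last inequality, apply Cauchy--Schwarz in $k$, and use \eqref{CE}:
\[
\sum_i\omega_i^2\le C(m,\kappa)\|\rho\|_2^2+\frac Cm\|G\|_2^2\le C(m,\kappa)\|\rho\|_2^2+\frac{C'}m\sum_j\omega_j^2 .
\]
All sums are finite. Taking $m\ge2C'$ completes the proof.
\end{proof}

\begin{proposition}\label{p:Loew}
Conditions \eqref{C} and \eqref{sep} imply $(6)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Ahlfors regularity.}
We claim that, for $R\le\diam X$, every ball $B(p,R)$ in $X$ or $X_n$ contains the preimage of a disk of radius $cR$ in $\Omega$. Let $\tau$ be a small multiple of $R$, and take a disk of radius $c\tau$ in $\Omega\cap B(\pi(p),\tau)$. By Lemma \ref{l:reg}(c), either its preimage lies in $B(p,C\tau)$, or $B(p,C\tau)$ contains a point $p'\in s_j$ with $l_j>\tau$. In the second case, consider the open half of $B(\pi(p'),\sigma\tau)$ on the side of $p'$. It lies in $\Omega$ and meets no slit longer than $\tau$. By Lemma \ref{l:reg}(b), its preimage lies in $B(p',C\tau)$. This proves the claim, and hence $\mu(B(p,R))\asymp R^2$.

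\emph{Step 2: a planar corridor.}
We verify the hypothesis of Theorem \ref{t:ball} in $X_n$, uniformly in $n$. Constants may depend on $C_0$. Let $p,q\in X_n$ satisfy $d_n(p,q)\le C_0R$. By Step 1 choose disks $B(a,cR)$ and $B(b,cR)$, centered in $W_n$, whose preimages lie in $B(p,R)$ and $B(q,R)$.

Let $U=B(\pi(p),L_1R)$ with $L_1$ large. Call a slit \emph{long} if its length exceeds $2L_1R/\sigma$. By \eqref{sep}, at most one long slit meets $U$, and if one does, then $U\subset\Omega$. We may shrink the two disks so that they miss it.

If there is no such slit, join $a$ to $b$ by a curve $\gamma$ as in \eqref{unif}. If there is one, take a path of length at most $(C_0+2)R$ from $a$ to $b$ in its complement. Push this path out of the $cR$-neighborhood of the slit, and call the result $\gamma$. In both cases $\gamma$ has length $\lesssim R$. After decreasing $c$, its $2cR$-neighborhood lies in $U\cap\Omega$ and meets no long slit.

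\emph{Step 3: the modulus bound.}
Let $\rho\ge0$ be a Borel function in $L^2(W_n)$, extended by zero. Take $\Gamma_i$ from Lemma \ref{l:loops}, and put $\omega_i=\int_{\Gamma_i}\rho$. Choose $w$ uniformly at random in $B(0,cR)$. The slits that $\gamma+w$ can meet satisfy $\sum l_i^2\lesssim R^2$, and $v_i$ is met with probability $\lesssim l_i/R$. By Cauchy--Schwarz,
\[
\mathbb E\Big[\int_{\gamma+w}\rho\,ds+\sum_{v_i\cap(\gamma+w)\ne\emptyset}\omega_i\Big]\le C(\kappa)\|\rho\|_2 .
\]
The probability that $a+w$ or $b+w$ is within $\kappa l_i$ of one of these slits is $\lesssim\kappa$. Fix $\kappa$ so that it is at most $1/2$. Then for some $w$ the bracket is $\lesssim\|\rho\|_2$, and neither endpoint is enclosed by the $\Gamma_i$ of a slit that the curve meets.

The curve $\gamma+w$ crosses such a $\Gamma_i$ before its first contact with $v_i$ and after its last. So the union of $(\gamma+w)\cap W_n$ and these $\Gamma_i$ contains an arc from $a+w$ to $b+w$. This arc lies in $W_n\cap B(a,CR)$ and has $\rho$-length $\lesssim\|\rho\|_2$. Apply this with $\rho/\|\rho\|_2+R^{-1}\chi_{B(a,CR)}$ in place of $\rho$. We obtain a curve joining the two balls that has length $\lesssim R$ and $\rho$-length $\lesssim\|\rho\|_2$. Hence such curves have modulus $\gtrsim1$.

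The spaces $X_n$ converge to $(X,\mu)$ in the measured Gromov--Hausdorff sense. Under this convergence, modulus is upper semicontinuous for families of curves of uniformly bounded length \cite[Theorem 1]{Ke}. Using balls of radius $R/2$ in $X_n$, we get the hypothesis of Theorem \ref{t:ball} for $X$.
\end{proof}

\subsection{The converse}\label{s:PI}

\begin{proposition}\label{p:PI}
A regular slit space satisfying $(6)$ satisfies \eqref{C}.
\end{proposition}

\begin{proof}
By \cite{HK}, $X$ supports a $2$-Poincar\'e inequality. That is, for some $\tau\ge1$, every Lipschitz function $h$ and every ball $B$ of radius $r$ satisfy
\[
\avg_B|h-\avg_Bh|\lesssim r\big(\avg_{\tau B}(\operatorname{lip}h)^2\big)^{1/2}.
\]
Here $\operatorname{lip}h$ is the pointwise Lipschitz constant, and the means are taken with respect to $\mu\asymp\Hh^2$.

Fix $n$ and a small number $\eps=2^{-m}$. Translate so that no $x_i$ is a dyadic rational. For $i\le n$, choose dyadic intervals $I\subset I_i$ and $J\ni x_i$ with $|I|\ge l_i/4$ and $|J|=\eps|I|$. Call $J\times I$ \emph{marked}. Two marked rectangles are either nested or have disjoint interiors.

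We claim that the marked rectangles inside a dyadic square $Q$ cover at most $(1-c)|Q|$. Let $\ell$ be the side of $Q$. The claim is clear if $\ell\gg\diam\Omega$, or if $\frac12Q$ misses $\overline\Omega$. Otherwise take a ball $B$ of radius $\ell/(4\tau)$ centered over $\frac12Q$, so that $\pi(\tau B)\subset Q$.

Define $h=x$ outside the maximal marked rectangles in $Q$. On such a rectangle $[\alpha,\beta]\times I$, put $\zeta(y)=\min(1,\dist(y,\partial I)/(\beta-\alpha))$. Let $h=x+\zeta(y)(\alpha-x)$ to the left of its slit, and $h=x+\zeta(y)(\beta-x)$ to the right. Then $h$ is $3$-Lipschitz on $X$, and $|h-x|\le\eps\ell$. Moreover, $h$ is locally constant over each of these rectangles, except over its two end squares.

Since $\mu(B)\gtrsim\ell^2$, the mean oscillation of $x$ on $B$ is $\gtrsim\ell$. If $\theta$ is the uncovered proportion of $Q$, the Poincar\'e inequality gives $1-C\eps\lesssim(\theta+2\eps)^{1/2}$. For small $\eps$ this proves the claim.

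Let $S=\sup_Q|Q|^{-1}\sum_{R\subset Q}|R|<\infty$, where $R$ ranges over the distinct marked rectangles. A maximal marked rectangle is a union of $2^m$ dyadic squares. Any marked rectangle inside it either lies in one of these squares or has one of $m$ possible heights. Thus $S\le(1-c)(S+m)$, and so $S\le m/c$. By Lemma \ref{l:reg}(a), each rectangle is marked by boundedly many slits, and \eqref{C} follows.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:equiv}}\label{s:proofs}

Theorem \ref{t:main} follows from Propositions \ref{p:QS}, \ref{p:Creg} and \ref{p:emb}.

Let $X$ be regular. By Proposition \ref{p:emb}, \eqref{C} implies $(1)$--$(4)$. Conversely, $(3)$ implies $(2)$ by Lemma \ref{l:llc} and Theorem \ref{t:BK}, and $(2)$ implies $(1)$ by stereographic projection. Each of $(1)$ and $(4)$ implies \eqref{C}, by Propositions \ref{p:QS} and \ref{p:TLP}. If the peripheral circles are uniformly relatively separated, then $(1)$ and $(5)$ are equivalent by Bonk's theorem. In that case \eqref{C} and $(6)$ are equivalent by Propositions \ref{p:Loew} and \ref{p:PI}. This proves Theorem \ref{t:equiv}.

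\begin{proof}[Proof of Corollary \ref{c:dyadic}]
Two points over an open dyadic square of side $\ell$ can be joined by moving vertically to its top edge and along that edge. Their distance is at most $3\ell$, so $X$ is a regular slit carpet. A disk of radius $2^{-n}$ meets boundedly many squares of generation $n$ and boundedly many slits of earlier generations. Hence \eqref{C} is equivalent to the stated condition. If $\sup r_Q<1$, the slits are uniformly relatively separated. Apply Theorem \ref{t:equiv}.
\end{proof}

\section{An irregular slit carpet}\label{s:ex}

We now prove Theorem \ref{t:example}. Staggered slits will make horizontal motion at height $y$ cost about $|y|^{-2}$ per unit of length. The line $y=0$ then becomes three-dimensional, but a conformal change of metric undoes the distortion.

\subsection{Construction}
Let $\Omega=(0,1)\times(-1,1)$ and $s(y)=\operatorname{sign}(y)\,y^6$. A \emph{line of level $j\ge1$} is a line $x=k2^{-j}$, where $k$ is odd and $0<k<2^j$. On it consider the \emph{dashes}, the vertical segments given by
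\[
4^js(y)\in[-\tfrac38,\tfrac38]+\mathbb Z\quad(k\equiv1\bmod4),\qquad
4^js(y)\in[\tfrac18,\tfrac78]+\mathbb Z\quad(k\equiv3\bmod4).
\]
A dash or gap of level $j$ containing the height $y$ has length comparable to
\[
\lambda_j(y)=4^{-j}\big(|y|+2^{-j/3}\big)^{-5}.
\]
Note that $\lambda_j\le2^{-j/3}$ and $\frac14\le\lambda_{j+1}/\lambda_j\le2^{-1/3}$. The \emph{base slits} are the dashes that lie in $\Omega$ and have length at least $2^{-j}$, where $j$ is their level. They form a locally finite family off the line $y=0$.

Next add slits $u_1,u_2,\ldots$ one at a time, so that their union is dense. Let $F_m$ be the union of $\partial\Omega$, the line $y=0$, the base slits and $u_1,\ldots,u_{m-1}$. We require that $u_m$ have length at most $2^{-m}\dist(u_m,F_m)$. Of the added slits meeting a disk of radius $r$, all but the first have total length at most $2r$. So the added slits alone satisfy \eqref{C}. Let $X$ be the space defined by all the slits.

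\subsection{The metric}
We need two estimates. The first is
\begin{equation}\label{block}
|x(p)-x(q)|\ge2^{3-j}\quad\Longrightarrow\quad d(p,q)\gtrsim\lambda_j(y(p))\qquad(p,q\in X).
\end{equation}
This is trivial if $\lambda_j(y(p))\lesssim2^{-j}$. Otherwise the dashes of level $j$ at height $y(p)$ are base slits. Two consecutive lines of level $j$ lie between $p$ and $q$. One of them carries a dash containing all heights $y$ with $|s(y)-s(y(p))|\le4^{-j}/8$. A path from $p$ to $q$ must leave this range, which proves \eqref{block}.

The second estimate concerns an open dyadic interval $J$ of length $2^{-j}$:
\begin{equation}\label{cross}
\diam\{p\in X:\ x(p)\in J,\ |y(p)|\le2^{-j/3}\}\lesssim2^{-j/3}.
\end{equation}
To see this, move vertically to the height $y_0=2^{-j/3}/2$, and then horizontally, going around the slits. For each $i>j$ we meet at most $2^{i-j}$ base slits of level $i$, each of length $\lesssim4^{j-i}y_0$. The added slits that we meet have total length at most $y_0$.

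By \eqref{cross}, a small neighborhood of the line $y=0$ lifts to finitely many sets of small diameter. Outside that neighborhood, all but finitely many slits have arbitrarily small total length. Cut along the lines of these finitely many slits and along a fine grid. This shows that $X$ is totally bounded, so $X$ is a slit carpet.

Consider a base slit of level $j$. By \eqref{block}, applied with $j+3$, its distance in $X$ from the vertical sides of $\Omega$ and from base slits on other lines of level at most $j$ is at least a constant times its length. The gaps give the same bound for slits on its own line and for the horizontal sides. The added slits are separated by construction. Hence the peripheral circles are uniformly relatively separated. The outer circle is bi-Lipschitz to $\partial\Omega$, so Lemma \ref{l:llc} applies.

Let $Z\subset\Xh$ be the union of the two copies of $\{p\in X:y(p)=0\}$, and put $\delta=\dist(\cdot,Z)$. On the copies of $X$ we have $\delta=|y|$. The function $x$ is constant on each pillowcase, so \eqref{block} gives
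\begin{equation}\label{cube}
|x(p)-x(q)|\lesssim\big(d(p,q)+\delta(p)\big)^3\qquad(p,q\in\Xh).
\end{equation}
In particular $x$ maps $Z\cap X$ onto $[0,1]$ with $|x(p)-x(q)|\lesssim d(p,q)^3$. Therefore $\Hh^3(X)>0$, and both $(3)$ and $(6)$ fail.

\subsection{A conformal deformation}
On $\Xh$ define $d'(p,q)=\inf\int_\gamma\delta^2\,ds$, the infimum being over rectifiable curves from $p$ to $q$.

\begin{lemma}\label{l:dprime}
$d'(p,q)\asymp d(p,q)\big(d(p,q)+\delta(p)\big)^2$.
\end{lemma}

\begin{proof}
A geodesic gives the upper bound. If $d(p,q)\lesssim\delta(p)$, the lower bound comes from the initial part of any curve. It therefore suffices to show that $\diam\gamma\lesssim t$ whenever $\gamma$ starts at $p$, $\delta(p)\le t$ and $\int_\gamma\delta^2\le t^3$.

Since $\delta$ is $1$-Lipschitz, $\delta\lesssim t$ on $\gamma$. Given $\tau>0$, cut $\gamma$ into consecutive pieces of length $(\delta+\tau)/2$, with $\delta$ evaluated at the start of each piece. The last piece may be shorter. By \eqref{cube},
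\[
\operatorname{osc}_\gamma x\lesssim\int_\gamma(\delta+\tau)^2\,ds+(t+\tau)^3 .
\]
Letting $\tau\to0$ gives $\operatorname{osc}_\gamma x\lesssim t^3$. By \eqref{cube} again, $\gamma$ lies within $Ct$ of the part of $Z$ over an interval of length $Ct^3$. By \eqref{cross}, this part is covered by boundedly many sets of diameter $\lesssim t$. Since $\gamma$ is connected, $\diam\gamma\lesssim t$.
\end{proof}

\begin{lemma}\label{l:nu}
Let $\nu=\delta^4\Hh^2$ on $\Xh\setminus Z$, with $\Hh^2$ taken in the metric $d$. For $p\in\Xh$ and $r\le\diam\Xh$, put $\rho=r+\delta(p)$. Then $\nu(B(p,r))\asymp r^2\rho^4$.
\end{lemma}

\begin{proof}
The ball contains a ball of radius $cr$ on which $\delta\gtrsim\rho$. This is clear if $\delta(p)\gtrsim r$; otherwise move vertically from a nearest point of $Z$. Lemma \ref{l:llc} now gives the lower bound.

The upper bound is clear if the ball lies in one pillowcase. Otherwise, after doubling $r$, we may assume that $p\in X$. Put $y=y(p)$.

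Off $Z$, the outer circle and the circles of the base slits, $X$ is locally isometric to the slit space of the added slits. That space is regular by Proposition \ref{p:Creg}, and the excluded circles are rectifiable. Hence $\Hh^2\lesssim\mu$ on $X\setminus Z$. So the copies of $X$ and the pillowcases of the added slits contribute $\lesssim r^2\rho^4$.

For the base slits, let $j\ge0$ be maximal with $\lambda_j(y)\ge C_0r$, where $C_0$ is large. If there is no such $j$, take $j=0$. Then
\[
\lambda_j(y)\asymp r,\qquad \rho\asymp|y|+2^{-j/3},\qquad 4^{-j}\asymp r\rho^5 .
\]
By \eqref{block}, the ball projects into a vertical strip of width $\lesssim2^{-j}$. It therefore meets boundedly many pillowcases of level at most $j$, and each contributes $\lesssim r^2\rho^4$.

For $i>j$, the strip contains $\lesssim2^{i-j}$ lines of level $i$. On the pillowcase of such a dash, at height $y'$, we have $\delta\lesssim|y'|+2^{-i/3}$. The pillowcases on one line thus contribute at most a constant times
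\[
\int_{|y'-y|\le Cr}\lambda_i(y')\big(|y'|+2^{-i/3}\big)^4dy'
=4^{-i}\int_{|y'-y|\le Cr}\frac{dy'}{|y'|+2^{-i/3}}
\lesssim4^{-i}(i-j)\frac r\rho .
\]
For the last inequality, treat separately the cases $r\ll|y|$ and $r\asymp\rho\asymp2^{-j/3}$. The total is
\[
\lesssim\sum_{i>j}2^{j-i}(i-j)\,r^2\rho^4\lesssim r^2\rho^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
By Lemma \ref{l:dprime}, $d'$ is a metric and the identity map from $(\Xh,d)$ to $(\Xh,d')$ is quasisymmetric. In particular $(\Xh,d')$ is an LLC sphere. The $d'$-ball of radius $r\rho^2$ about $p$ lies between $B(p,cr)$ and $B(p,Cr)$. Lemma \ref{l:nu} therefore shows that $(\Xh,d')$ is Ahlfors $2$-regular. Theorem \ref{t:BK} gives $(2)$, and hence $(1)$. Bonk's theorem gives $(5)$. We saw above that the peripheral circles are uniformly relatively separated and that $\Hh^3(X)>0$.
\end{proof}

\end{document}
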